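\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\bH}{\mathbf H}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A Tur\'an theorem for configurations of subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\bH=(H_1,\ldots,H_r)$ be any tuple of $k$-dimensional subspaces of $\F_q^n$ that are pairwise far apart, whose intersection has dimension $t$ and whose sum has codimension $c$. We ask how large a family of $k$-subspaces can be if it contains no image of $\bH$ under $\GL_n(q)$. Suppose, for instance, that the pairwise distances are linear in $n$, that $\min\{t,c\}$ is bounded, and that $n$ is large. Then the answer is within a constant factor of the larger of $\qbinom{n-t-1}{k-t-1}$ and $\qbinom{n-c-1}{k}$, whatever the other invariants of $\bH$ are. When one of these two numbers dominates, we characterize the tuples for which it is the exact answer. We also show that one forbidden tuple can force the product bound for $r$-cross union families, and we prove a junta theorem valid for all such tuples at once. The main new tool is a mixing inequality of arbitrary order for the Grassmannian.
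\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns families of subspaces of a finite vector space that avoid a prescribed configuration. Intersection theorems have been proved for one kind of configuration at a time. We show that a single theorem governs all configurations whose members are far from each other. For this we prove that the action of the general linear group on subspaces is mixing of every order, and we combine this fact with the hypercontractive inequalities of Evra, Kindler, and Lifshitz \cite{EvKL}.

Throughout, $q$ is a prime power and $V=\F_q^n$. We write $\qbinom Vk$ for the set of $k$-subspaces of $V$, $\qbinom nk$ for its size, and $\mu$ for the uniform probability measure on it. Our starting point is the following result, stated in its union form.

\begin{theorem}[\cite{WW}]\label{thm:known}
Let $r\geq3$ and $k<n\leq rk$. Suppose that $\FF_1,\ldots,\FF_r\subset\qbinom Vk$ and that no tuple in $\FF_1\times\cdots\times\FF_r$ spans $V$. Then $\prod_i|\FF_i|\leq\qbinom{n-1}k^r$.
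\end{theorem}

The case of equal families is due to Chowdhury and Patk\'os \cite{CP}. The product bound was conjectured by Frankl and Tokushige \cite{FT}. Shimizu and Tokushige \cite{ST} proved it for large $k$, using a junta theorem of Ellis, Kindler, and Lifshitz \cite{EKL}, and Wan and Wang \cite{WW} then proved it in general.

Theorem~\ref{thm:known} forbids all spanning tuples. The general problem behind it is to forbid just one tuple, chosen arbitrarily. A \emph{configuration} is a tuple $\bH=(H_1,\ldots,H_r)$ of $k$-subspaces, where $r\geq2$. Its \emph{copies} are the tuples $(gH_1,\ldots,gH_r)$ with $g\in\GL(V)$. Families $\FF_1,\ldots,\FF_r$ are \emph{cross $\bH$-free} if $\FF_1\times\cdots\times\FF_r$ contains no copy of $\bH$. A family $\FF$ is \emph{$\bH$-free} if $\FF^r$ contains none, and $\ex(\bH)$ is the largest size of such a family. Put
\[
t=\dim(H_1\cap\cdots\cap H_r),\qquad c=\codim(H_1+\cdots+H_r).
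\]
There are two obvious $\bH$-free families: the \emph{star} of all $k$-subspaces containing a fixed $(t+1)$-subspace, and the \emph{dual star} $\qbinom Wk$ with $\codim W=c+1$. Hence
\[
\ex(\bH)\geq M:=\max\left\{\qbinom{n-t-1}{k-t-1},\qbinom{n-c-1}{k}\right\}.
\]
Up to a factor $4$, these families have measures $q^{-\sigma_t}$ and $q^{-\sigma_c}$, where
\[
\sigma_t:=(t+1)(n-k),\qquad \sigma_c:=(c+1)k,\qquad \sigma:=\min\{\sigma_t,\sigma_c\}.
\]

Some hypothesis is needed if $M$ is to be near the truth. Suppose that $\bH$ includes all $q+1$ subspaces lying between a $(k-1)$-subspace and a $(k+1)$-subspace. Then the complements of a fixed $(n-k)$-subspace form an $\bH$-free family of measure at least $1/4$. We exclude this by calling $\bH$ \emph{$m$-separated} if $\dim(H_i\cap H_j)\leq k-m$ for all $i\neq j$. Our first result assumes nothing else about $\bH$.

\begin{theorem}\label{thm:order}
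For every $r\geq2$ there are $\delta,K,m_0>0$ such that the following holds for all $q$, all $m\geq m_0$, and every $m$-separated configuration $\bH$ of $r$ subspaces. If $\sigma\leq\delta m^2$, then
\[
M\leq\ex(\bH)\leq q^{K\sigma^2/m^2}M.
\]
If $\sigma>\delta m^2$, then $\ex(\bH)\leq q^{-\delta m^2/2}\qbinom nk$.
\end{theorem}

If $m$ is linear in $n$ and $\min\{t,c\}$ is bounded, this gives $\ex(\bH)$ up to a factor $q^{O(1)}$. For example, let $V=U\oplus U$. Take $U\oplus0$, $0\oplus U$, the diagonal, and the graph of an operator $T$ with $T$ and $T-1$ invertible. The similarity class of $T$ is an invariant of this quadruple. Theorem~\ref{thm:order} says that any family $q^{O(1)}$ times larger than a star realizes every such class.

We next decide when the lower bound is exact. Call $\bH$ \emph{sum-critical} if some $r-1$ of its members have a sum of codimension at least $2c+1$. Call it \emph{intersection-critical} if some $r-1$ of its members have an intersection of dimension at least $2t+1$. The central result of the paper is as follows.

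\begin{theorem}\label{thm:exact}
For every $r\geq2$ there is $K$ with the following property. Let $\bH$ be an $m$-separated configuration of $r$ subspaces, and suppose that $\Delta:=K\sigma^2n/m^3$ is at most $m$.
\begin{enumerate}
\item[\rm(i)] If $\sigma_c+\Delta\leq\sigma_t$, then $\ex(\bH)=\qbinom{n-c-1}k$ if and only if $\bH$ is sum-critical.
\item[\rm(ii)] If $\sigma_t+\Delta\leq\sigma_c$, then $\ex(\bH)=\qbinom{n-t-1}{k-t-1}$ if and only if $\bH$ is intersection-critical.
\item[\rm(iii)] If $\bH$ is critical in both senses, then $\ex(\bH)=M$.
\end{enumerate}
Whenever one of these statements gives $\ex(\bH)=M$, every extremal family is a star or a dual star.
\end{theorem}

When $m$ is linear in $n$, the hypothesis allows $\min\{t,c\}$ up to a small multiple of $\sqrt n$, and $\Delta$ is bounded if $\min\{t,c\}$ is. When $\min\{t,c\}$ is bounded, a separation of order $n^{3/4}$ is enough.

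In the setting of Theorem~\ref{thm:known}, one forbidden tuple can replace all spanning tuples.

\begin{theorem}\label{thm:product}
For every $r\geq3$ there is $K$ with the following property. Let $m\geq Kn^{3/4}$ and $2(n-k)\geq rk+m$. Let $\bH$ be an $m$-separated configuration of $r$ subspaces that spans $V$, in which any $r-1$ members have a sum of codimension at least $r$. If $\FF_1,\ldots,\FF_r$ are cross $\bH$-free, then
\[
\prod_{i=1}^r|\FF_i|\leq\qbinom{n-1}k^r,
\]
with equality only if $\FF_1=\cdots=\FF_r=\qbinom Wk$ for a hyperplane $W$.
\end{theorem}

Our last theorem describes families far below the extremal size as well. A family $\JJ$ is an \emph{$s$-junta} if there are $U,W\leq V$ with $\dim U+\codim W\leq s$ such that membership of $F$ in $\JJ$ depends only on $F\cap U$ and $F+W$. (This notion also appears in \cite{Low}.)

\begin{theorem}\label{thm:junta}
For all $q$, $r$ and $C>0$ there are $s$ and $m_0$ such that the following holds for $m_0\leq m\leq\min\{k,n-k\}$. For any $\FF_1,\ldots,\FF_r\subset\qbinom Vk$ there are $s$-juntas $\JJ_1,\ldots,\JJ_r$ with $\mu(\FF_i\setminus\JJ_i)\leq q^{-Cm}$ such that every $m$-separated configuration in $\JJ_1\times\cdots\times\JJ_r$ has a copy in $\FF_1\times\cdots\times\FF_r$. Equal families receive equal juntas.
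\end{theorem}

In particular, if $\bH$ is $m$-separated, then every $\bH$-free family is almost contained in an $\bH$-free junta.

We close with some related work. Sharp results are known for several particular conditions: $r$-cross $t$-intersection \cite{LLW}, matchings \cite{EMC}, and clusters \cite{CGR}. A shifting technique for subspaces is developed in \cite{Shift}. Such results cover small dimensions, and the range where $k$ is much smaller than $n$, which ours do not. Ihringer and Kupavskii \cite{IK} describe the structure of large $t$-intersecting families. The case $r=2$ of our problem goes back to Frankl and Graham \cite{FG}, and its matrix version is treated in \cite{EKL,KLS}. Minzer and Zheng \cite{MZ} bound the number of sunflowers in pseudorandom families of subspaces from above. We know of no earlier result for general configurations.

For sets, the model for the last assertion of Theorem~\ref{thm:order} is the theorem of Frankl and R\"odl \cite{FR}. The model for the other statements is the junta method of Keller and Lifshitz \cite{KL}, which builds on \cite{DF}. That method treats expansions of a fixed hypergraph, in which almost all of each edge avoids the other edges. Here each member may lie in the sum of the others.

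\section{Outline and four reductions}
The implications in the paper run as follows.
\begin{center}
Lemma~\ref{lem:box} $\Rightarrow$ Proposition~\ref{prop:mix} $\Rightarrow$ Proposition~\ref{prop:count} $\Rightarrow$ Propositions~\ref{prop:embed} and \ref{prop:exchange} $\Rightarrow$ Theorems~\ref{thm:order}--\ref{thm:junta}.
\end{center}
This section carries out the last step. The new ideas are mainly in the first two statements, which give the mixing inequality.

From now on $r$ is fixed, $m$ is sufficiently large, and $\bH$ is $m$-separated, so that $k,n-k\geq m$. Except in \S\ref{sec:junta}, all constants depend on $r$ only. We freely use the estimate $1\leq q^{-k(n-k)}\qbinom nk\leq4$. The map $F\mapsto F^\perp\leq V^*$ preserves separation and interchanges $t$ and $c$. We refer to it as duality.

A \emph{frame} is a pair $X=(X^+,X^-)$ with $X^+\leq V$ and $X^-\leq V^*$. Its size is $|X|=\dim X^++\dim X^-$. Sums, intersections and inclusions of frames are taken in each coordinate. Let $G_X\leq\GL(V)$ be the group fixing $X^+$ and $X^-$ pointwise. The \emph{trace} of $F\in\qbinom Vk$ on $X$ is
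\[
F\wedge X:=(F\cap X^+,\,F^\perp\cap X^-).
\]
A \emph{kernel of type $(a,b)$} is a frame $A$ in which $A^-$ annihilates $A^+$, with $\dim A^+=a\leq k$ and $\dim A^-=b\leq n-k$. Its \emph{cell}, and its \emph{class} with respect to a frame $X\geq A$, are
\[
[A]:=\{F:A^+\leq F\leq(A^-)^\perp\},\qquad [A]_X:=\{F:F\wedge X=A\}.
\]
Put $e(A):=a(n-k)+bk$. Since $ab\leq e(A)/2$, we have
\begin{equation}\label{eq:cell}
\mu([A])\leq4q^{-e(A)+ab}\leq4q^{-m|A|/2}.
\end{equation}

The next definition is adapted from \cite{KL}. It involves a constant $K_0\geq3$, which is chosen in \S\ref{sec:embed}. A family $\FF$ is \emph{$\lambda$-uncapturable at} a kernel $A$ if $|A|\leq K_0\lambda$ and
\[
\mu(\FF\cap[A]_X)\geq q^{-\lambda m}\quad\text{for every frame $X\geq A$ with }|X|\leq K_0\lambda .
\]
There are constants $0<\delta_0\leq1/(8K_0)$ and $K_1,K_2\geq1$ for which the following three propositions hold.

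\begin{proposition}\label{prop:embed}
Let $1\leq\lambda\leq\delta_0m$, let $Y$ be a frame, and let $A_i=H_i\wedge Y$. If each $\FF_i$ is $\lambda$-uncapturable at $A_i$, then $\FF_1\times\cdots\times\FF_r$ contains a copy of $\bH$. For $i=1$ it is enough to assume that $\mu(\FF_1\cap[A_1]_Y)\geq q^{-\lambda m}$.
\end{proposition}

\begin{proposition}\label{prop:kernel}
Let $\tau\geq m$ and $5\tau/m\leq\lambda\leq\delta_0m$. If $\mu(\FF)\geq q^{-\tau}$, then $\FF$ is $\lambda$-uncapturable at a kernel $A$ with $\mu(\FF)\leq q^{-e(A)+K_1\lambda\tau/m}$.
\end{proposition}

\begin{proposition}\label{prop:exchange}
Suppose that $\codim(H_2+\cdots+H_r)\geq2c+1$ and $K_2\sigma_cn/m^2\leq\lambda\leq\delta_0m$. Let $\codim W=c+1$. If $\FF_1,\ldots,\FF_r$ are cross $\bH$-free and $\FF_2,\ldots,\FF_r$ are $\lambda$-uncapturable at $(0,W^\perp)$, then
\[
\left|\FF_1\setminus\qbinom Wk\right|\leq q^{-m}\max_{j\geq 2}\left|\qbinom Wk\setminus\FF_j\right|.
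\]
\end{proposition}

We also need a lemma that produces copies with given traces. It is proved in \S\ref{sec:linear}. Frames $A_1,\ldots,A_r$ are \emph{independent modulo} $Y$ if, for each sign, the sum of the spaces $(A_i^\pm+Y^\pm)/Y^\pm$ is direct.

\begin{lemma}\label{lem:place}
Let $Y\leq X$ be frames with $|X|\leq m/4$, and let $A_1,\ldots,A_r\leq X$ be kernels that are independent modulo $Y$. If $H_i\wedge Y=A_i\cap Y$ for all $i$, then $[A_1]_X\times\cdots\times[A_r]_X$ contains a copy of $\bH$.
\end{lemma}

\subsection{Reduction of Theorem~\ref{thm:order}}

\begin{claim}\label{claim:type}
Let $1\leq\lambda\leq\delta_0m$. If an $\bH$-free family is $\lambda$-uncapturable at $A$, then $e(A)\geq\sigma$. Moreover, $e(A)\geq\sigma+m$ unless $A$ has type $(t+1,0)$ or $(0,c+1)$.
\end{claim}

\begin{proof}
It suffices to show that the type $(a,b)$ satisfies $a>t$ or $b>c$. Suppose not. Take an $a$-subspace of $\bigcap_iH_i$ and a subspace of codimension $b$ containing $\sum_iH_i$, and map this flag to $A^+\leq(A^-)^\perp$. We obtain a copy all of whose members have trace $A$ on $Y=A$. Proposition~\ref{prop:embed} now puts a copy in the family, a contradiction.
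\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $\delta=\min\{\delta_0/5,1/(5K_1)\}$, and let $\FF$ be $\bH$-free. If $\mu(\FF)\geq q^{-\tau}$ with $m\leq\tau\leq\delta m^2$, then Proposition~\ref{prop:kernel} with $\lambda=5\tau/m$ and Claim~\ref{claim:type} give
\[
\mu(\FF)\leq q^{-\sigma+5K_1\tau^2/m^2}.
\]
If $\sigma\leq\delta m^2$, take $\tau=\sigma$. The displayed bound then holds whether or not $\mu(\FF)\geq q^{-\tau}$, and the first assertion follows. If $\sigma>\delta m^2$, take $\tau=\delta m^2/2$. Then $\mu(\FF)\geq q^{-\tau}$ would give $\sigma\leq3\tau/2$, which is false.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:exact}}
\begin{proof}
We take $K$ large. Note that $m\geq\Delta\geq K$, since $\sigma,n\geq m$. Let $\FF$ be $\bH$-free with $|\FF|\geq M$. Put
\[
\tau=\sigma+2,\qquad\lambda=\max\{10,2K_2\}\,\sigma n/m^2 .
\]
Then $\mu(\FF)\geq q^{-\tau}$ and $5\tau/m\leq\lambda=O(\Delta/K)$, so $\lambda\leq\delta_0m$. By Proposition~\ref{prop:kernel}, $\FF$ is $\lambda$-uncapturable at some $A$ with
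\[
e(A)\leq\sigma+O(\sigma^2n/m^3)<\sigma+\Delta\leq\sigma+m.
\]
By Claim~\ref{claim:type}, $A$ has type $(t+1,0)$ or $(0,c+1)$. In case (i) only the second type is possible, and in case (ii) only the first.

Suppose that $A=(0,W^\perp)$ has type $(0,c+1)$ and that $\bH$ is sum-critical. As $\sigma_c=e(A)\leq2\sigma$, Proposition~\ref{prop:exchange} applies after renumbering. It gives $|\FF\setminus\qbinom Wk|\leq q^{-m}|\qbinom Wk\setminus\FF|$. Since $|\FF|\geq|\qbinom Wk|$, this forces $\FF=\qbinom Wk$. Together with the dual statement, this proves (iii), the ``if'' parts of (i) and (ii), and the description of the extremal families.

Now assume, in case (i), that $\bH$ is not sum-critical. Let $\codim W=c+1$. We have $c+1=\sigma/k\leq\sigma/m\leq\Delta\leq k$, so there is a $k$-subspace $F$ with $F+W=V$. A copy of $\bH$ in $\qbinom Wk\cup\{F\}$ would use $F$ exactly once. The sum $S\leq W$ of its other members would satisfy
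\[
n-c=\dim(S+F)\geq\dim S+c+1,
\]
which says that $\bH$ is sum-critical. Hence $\qbinom Wk\cup\{F\}$ is $\bH$-free. This completes (i), and (ii) follows by duality.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:product}}
\begin{proof}
Assume that $\prod_i|\FF_i|\geq\qbinom{n-1}k^r$. Then $\prod_i\mu(\FF_i)\geq q^{-\tau}$ for $\tau=rk+2r$. Put $\lambda=\max\{10r,K_2\}\,n^2/m^2$. Since $n^3/m^3\leq m/K^4$, Proposition~\ref{prop:kernel} applies when $K$ is large. It gives kernels $A_i$ of types $(a_i,b_i)$ such that $\FF_i$ is $\lambda$-uncapturable at $A_i$ and
\begin{equation}\label{eq:sum}
\sum_ie(A_i)\leq rk+O(n^3/m^3)<rk+m.
\end{equation}
In particular, $\sum_ia_i\leq1$ and $\sum_ib_i\leq r$.

Suppose that $\bigcap_iA_i^-=0$. Let $Y=(0,\sum_iA_i^-)$ and $P_i=(\sum_{j\neq i}H_j)^\perp$. As $\dim P_i\geq r\geq\dim Y^-$, there are linear maps $\psi_i:Y^-\to P_i$ with $\ker\psi_i=A_i^-$. Put $\psi=\sum_i\psi_i$. We have $P_j\leq H_i^\perp$ for $j\neq i$, and $P_i\cap H_i^\perp=0$. So $\psi(\xi)\in H_i^\perp$ if and only if $\xi\in A_i^-$. In particular $\psi$ is injective. Choose $g\in\GL(V)$ sending $\psi(\xi)$ to $\xi$ for all $\xi\in Y^-$. Then $gH_i\wedge Y=A_i\cap Y$. The $A_i$ are independent modulo $Y$, because at most one $A_i^+$ is non-zero. Lemma~\ref{lem:place} gives a copy with traces $A_i$ on $\sum_iA_i$. By Proposition~\ref{prop:embed} the families contain a copy, a contradiction.

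So there is $0\neq\xi\in\bigcap_iA_i^-$, and \eqref{eq:sum} forces $A_i=(0,\langle\xi\rangle)$ for all $i$. Let $W=\ker\xi$ and $N=\max_j|\qbinom Wk\setminus\FF_j|$. Apply Proposition~\ref{prop:exchange} with each index in turn in the first position. We get
\[
\sum_i|\FF_i|\leq r\qbinom{n-1}k-N+rq^{-m}N.
\]
By the AM--GM inequality, $N=0$. Then Proposition~\ref{prop:exchange} shows that every $\FF_i$ equals $\qbinom Wk$.
\end{proof}

\subsection{Reduction of Theorem~\ref{thm:junta}}\label{sec:junta}
\begin{proof}
Let $\lambda=C+1$ and $N=\lceil3r\lambda\rceil+1$. We construct frames $0=J_0\leq J_1\leq\cdots\leq J_N$. Given $J_h$, consider all pairs $(i,A)$ where $A\leq J_h$ is a kernel of size at most $3\lambda$ at which $\FF_i$ is not $\lambda$-uncapturable. For each pair choose a frame $X_{i,A}\geq A$ of size at most $K_0\lambda$ with $\mu(\FF_i\cap[A]_{X_{i,A}})<q^{-\lambda m}$. Let $J_{h+1}$ be the sum of $J_h$ and all these frames. The size of $J=J_N$ is at most some $s=s(q,r,C)$.

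Let $\JJ_i$ be the union of the classes $[A]_J$ with $\mu(\FF_i\cap[A]_J)\geq q^{-\lambda m}$. It is an $s$-junta. The number of classes is bounded, so $\mu(\FF_i\setminus\JJ_i)\leq q^{-Cm}$ for large $m$.

Let $\bH\in\JJ_1\times\cdots\times\JJ_r$ be $m$-separated. By \eqref{eq:cell}, $|H_i\wedge J|\leq3\lambda$. The integers $\sum_i|H_i\wedge J_h|$ are non-decreasing in $h$ and at most $3r\lambda$. So for some $h<N$ we have
\[
A_i:=H_i\wedge J_h=H_i\wedge J_{h+1}\quad\text{for all }i.
\]
Suppose that $\FF_i$ is not $\lambda$-uncapturable at $A_i$. Then $A_i\leq X_{i,A_i}\leq J_{h+1}$, so the class of $H_i$ with respect to $J$ lies inside $[A_i]_{X_{i,A_i}}$. This contradicts $H_i\in\JJ_i$. Hence Proposition~\ref{prop:embed} applies with $Y=J_h$.
\end{proof}

\section{Preliminaries}

\subsection{Extending linear maps}\label{sec:linear}

\begin{lemma}\label{lem:extend}
Let $\pi:U\to Q$ and $\pi':U'\to Q$ be linear surjections with $\dim U=\dim U'$. Let $g_0$ be an injective linear map from a subspace $U_0\leq U$ to $U'$ with $\pi'g_0=\pi|_{U_0}$. Then $g_0$ extends to an isomorphism $g:U\to U'$ with $\pi'g=\pi$.
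\end{lemma}

\begin{proof}
Extend the restriction of $g_0$ to $U_0\cap\ker\pi$ to an isomorphism $\ker\pi\to\ker\pi'$. This defines $g$ on $U_0+\ker\pi$. Send each basis vector $x$ of a complement to a preimage of $\pi(x)$ under $\pi'$. The resulting map is bijective on the kernels and induces the identity on $Q$.
\end{proof}

Note that $g\in G_X$ if and only if $g$ fixes $X^+$ pointwise and $\pi g=\pi$, where $\pi:V\to V/(X^-)^\perp$ is the quotient map.

\begin{lemma}\label{lem:class}
Let $A\leq X$ be a kernel, where $|X|\leq\min\{k,n-k\}-2$. Then $G_X$ is transitive on $[A]_X$, and $|[A]_X|\geq|[A]|/2$.
\end{lemma}

\begin{proof}
Let $F,F'\in[A]_X$. Then $\pi(F)=\pi(F')$. By Lemma~\ref{lem:extend}, the identity of $A^+$ extends to an isomorphism $F\to F'$ compatible with $\pi$. Since $F\cap X^+=F'\cap X^+=A^+$, we can extend it by the identity on $X^+$. A second use of Lemma~\ref{lem:extend} gives an element of $G_X$.

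Let $A$ have type $(a,b)$. A vector of $X^+\setminus A^+$ lies in a random member of $[A]$ with probability at most $q^{k+b-n}$. So the probability that some such vector does is at most $q^{|X|-(n-k)}\leq1/4$. The dual bound holds for $X^-\setminus A^-$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:place}]
We use induction on $|X|-|Y|$, the case $X=Y$ being trivial. By duality we may assume that $X^+\neq Y^+$.

First suppose that there is $x\in A_j^+\setminus Y^+$ for some $j$. We look for $x'\in H_j$ that takes the same values as $x$ under $Y^-$ and lies in no $H_i+Y^+$ with $i\neq j$. The vector $x$ is annihilated by $H_j^\perp\cap Y^-=A_j^-\cap Y^-$. So the first requirement is solvable, and it holds for at least a $q^{-\dim Y^-}$ fraction of $H_j$. By separation, the second fails for at most an $rq^{\dim Y^+-m}$ fraction. Hence $x'$ exists. If instead all $A_i^+$ lie in $Y^+$, take any $x\in X^+\setminus Y^+$. The same count in $V$ gives a vector $x'$ with the same values as $x$ that lies in no $H_i+Y^+$.

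In both cases $x'\notin Y^+$, so Lemma~\ref{lem:extend} gives $g\in G_Y$ with $gx'=x$. Put $Y'=(Y^++\langle x\rangle,Y^-)$. By the choice of $x'$ and by independence, $gH_i\wedge Y'=A_i\cap Y'$ for all $i$. The $A_i$ are still independent modulo $Y'$, so induction applies.
\end{proof}

\subsection{Functions of tuples of vectors}
Let $E$ be a vector space over $\F_q$, and identify $E^\kappa$ with $\Hom(\F_q^\kappa,E)$. All norms refer to the uniform probability measure. The characters of $E^\kappa$ are indexed by tuples in $(E^*)^\kappa$, and the \emph{rank} of a character is the dimension of the span of its tuple. Let $f^{=j}$ be the part of $f:E^\kappa\to\R$ carried by the characters of rank $j$.

We call $f$ \emph{invariant} if $f(x)$ depends only on the span of the entries of $x$. Equivalently, $f$ is fixed by $\GL_\kappa(q)$. In this case each $f^{=j}$ is invariant too. This way of representing functions on subspaces comes from \cite{KMS}. We set
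\[
w:=\left\lfloor\frac m{r2^r}\right\rfloor,\qquad\|f\|_*^2:=\sum_{j\geq0}q^{-wj}\|f^{=j}\|_2^2 .
\]

\subsection{Box averages}
Let $f$ be invariant. For integers $h_1,\ldots,h_d\geq0$ with sum at most $\kappa$, put
\[
\square(f;h_1,\ldots,h_d):=\E\prod_{\omega\in\{0,1\}^d}f(x,v_1^{\omega_1},\ldots,v_d^{\omega_d}),
\]
where $x\in E^{\kappa-\sum h_j}$ and $v_j^0,v_j^1\in E^{h_j}$ are independent and uniform.

We need a local version too. Let $z=(x,v_1,\ldots,v_d,y_1,\ldots,y_d)$, where $x\in E^{\kappa-2dh}$ and $v_j,y_j\in E^{2h}$ are viewed as rows. Put
\[
\beta_f(z):=\E\prod_{\omega\in\{0,1\}^d}f(x,v_1+y_1T_1^{\omega_1},\ldots,v_d+y_dT_d^{\omega_d}),
\]
where the $T_j^0,T_j^1$ are independent uniform $2h\times2h$ matrices over $\F_q$. Both quantities are averages of squares, hence non-negative.

\begin{lemma}\label{lem:basic}
Let $f$ be invariant.
\begin{enumerate}
\item[\rm(a)] $\square(f;h_1,\ldots,h_d)$ is non-increasing in each $h_j$.
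\item[\rm(b)] $\E_z\beta_f(z)\leq\square(f;h,\ldots,h)+4dq^{-h^2}\E f^{2^d}$.
\item[\rm(c)] $\square(f;w)\leq\|f\|_*^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The box average has the form $\E(\E_{v_j}\Phi)^2$. Decreasing $h_j$ moves an entry of $v_j$ from the inner expectation to the outer one. By Jensen's inequality, this cannot decrease the value.

(b) Fix the matrices, and let $\rho_j$ be the rank of $T_j^1-T_j^0$. Multiply both $v_j+y_jT_j^0$ and $v_j+y_jT_j^1$ on the right by a suitable invertible matrix. This does not affect $f$. The two rows then share $2h-\rho_j$ uniform entries, and their remaining entries are independent and uniform. So the average over $z$ equals $\square(f;\rho_1,\ldots,\rho_d)$. We have $\P[\rho_j\leq h]\leq\qbinom{2h}hq^{-2h^2}\leq4q^{-h^2}$. Now use (a) and $\square(f;0,\ldots,0)=\E f^{2^d}$.

(c) The left side is the sum of $|\hat f(\Xi)|^2$ over the tuples $\Xi$ whose last $w$ entries vanish. The function $\hat f$ is constant on $\GL_\kappa(q)$-orbits. In an orbit of rank $j$, the proportion of such tuples is $\prod_{i<j}(q^{\kappa-w}-q^i)/(q^\kappa-q^i)\leq q^{-wj}$.
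\end{proof}

For invariant functions, box averages of all orders are controlled by those of order one. The inductive step below follows the pattern used by Babai, Hayes, and Kimmel \cite{BHK} for products in groups.

\begin{lemma}\label{lem:box}
Let $f$ be invariant with $|f|\leq1$. Let $u\geq1$, $h=2^{d-1}u$ and $dh\leq\kappa$. Then
\[
\square(f;\underbrace{h,\ldots,h}_d)\leq3^{d-1}\bigl(\square(f;u)+q^{-u^2}\bigr)^{2^{1-d}}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\square(f;u)+q^{-u^2}$. The case $d=1$ is trivial, so let $d\geq2$. We begin with
\[
\square(f;2u,2u)=\E f(x,a,b)f(x,a,b')f(x,a',b)f(x,a',b').
\]
Substitute $a+b'T$ for $a$, where $T$ is a $2u\times2u$ matrix. This preserves the measure. It changes only the first factor, since the second depends only on the span of $(x,a,b')$. Averaging over $T$, and using the Cauchy--Schwarz inequality and Lemma~\ref{lem:basic}(b), we get
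\begin{equation}\label{eq:two}
\square(f;2u,2u)^2\leq\E\bigl(\E_Tf(x,a+b'T,b)\bigr)^2\leq\square(f;u)+4q^{-u^2}\leq4\varepsilon .
\end{equation}

For random $v^0,v^1\in E^h$, the function $f'(\cdot)=f(\cdot,v^0)f(\cdot,v^1)$ on $E^{\kappa-h}$ is invariant and bounded by $1$. The box average of $f$ of order $d$ is the mean of the box average of $f'$ of order $d-1$. Apply induction to $f'$ with $2u$ in place of $u$, and then Jensen's inequality. The required average is at most
\[
3^{d-2}\bigl(\E\,\square(f';2u)+q^{-4u^2}\bigr)^{2^{2-d}}.
\]
Here $\E\,\square(f';2u)=\square(f;2u,h)\leq2\sqrt\varepsilon$, by Lemma~\ref{lem:basic}(a) and \eqref{eq:two}. Since $q^{-4u^2}\leq\sqrt\varepsilon$, the lemma follows.
\end{proof}

\subsection{A moment bound}
A \emph{restriction of order $j$} in $\Hom(\F_q^\kappa,E)$ is a coset of $\Hom(\F_q^\kappa/U,E')$, where $U\leq\F_q^\kappa$, $E'\leq E$ and $\dim U+\codim E'=j$. The next lemma is essentially due to Evra, Kindler, and Lifshitz \cite{EvKL}. The Appendix derives it from two of their theorems, which are the only non-elementary results that we use.

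\begin{lemma}\label{lem:moment}
Let $1\leq j\leq\kappa/2$, and let $\ell\geq4$ be a power of $2$. If $\phi:E^\kappa\to\{0,1\}$ has mean at most $\varepsilon$ on every restriction of order at most $2j$, then $\|\phi^{=j}\|_\ell\leq q^{450j^2\ell}\varepsilon^{1-1/\ell}$.
\end{lemma}

\section{Proofs}
In the first two subsections we fix a frame $X$ with $|X|\leq m/4$, and put
\[
A_i=H_i\wedge X,\qquad E_i=(A_i^-)^\perp/A_i^+,\qquad\kappa_i=k-\dim A_i^+ .
\]
The cell $[A_i]$ is identified with $\qbinom{E_i}{\kappa_i}$, and both $\kappa_i$ and $\dim E_i-\kappa_i$ are at least $3m/4$. An invariant function $f_i$ on $E_i^{\kappa_i}$ can be evaluated at any $F\in[A_i]$ by taking a basis of $F/A_i^+$. Define
\[
\Lambda(f_1,\ldots,f_r):=\E_{g\in G_X}\prod_{i=1}^rf_i(gH_i).
\]
At least half of all tuples in $E_i^{\kappa_i}$ are linearly independent. So Lemma~\ref{lem:class} gives
\begin{equation}\label{eq:dominate}
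\E_{g\in G_X}|f_i(gH_i)|^p\leq4\|f_i\|_p^p\qquad(p\geq1).
\end{equation}
The \emph{lift} of a family $\GG\subset[A_i]$ is the indicator function, on $E_i^{\kappa_i}$, of the bases of its members. Its mean lies between half the density of $\GG$ in $[A_i]$ and that density.

\subsection{The mixing inequality}

\begin{proposition}\label{prop:mix}
Let $\gamma=4^{-r}$, and let $p$ be the least power of $2$ with $p\geq r+2r^2/\gamma$. Let $f_i$ be invariant functions on $E_i^{\kappa_i}$, and let $q^{-w^2/2}\leq\theta\leq1$.
\begin{enumerate}
\item[\rm(a)] If $|f_i|\leq1$ for all $i$ and $\|f_1\|_*\leq\theta$, then $|\Lambda(f_1,\ldots,f_r)|=O(\theta^\gamma)$.
\item[\rm(b)] If $\|f_i\|_p\leq1$ for all $i$ and $\|f_1\|_*\leq\theta$, then $|\Lambda(f_1,\ldots,f_r)|=O(\theta^{\gamma/2})$.
\item[\rm(c)] For $j\neq1$,
$\bigl(\E_{g\in G_X}f_1(gH_1)f_j(gH_j)\bigr)^2\leq32\bigl(\|f_1\|_*^2+q^{-w^2}\|f_1\|_2^2\bigr)\|f_j\|_2^2$.
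\end{enumerate}
By symmetry, any other index may play the role of $1$.
\end{proposition}

\begin{proof}
Let $d=r-1$ and $h=2^{d-1}w$, so that $2dh\leq m/2$. Write $A=A_1$, $\kappa=\kappa_1$, $B=(A^-)^\perp$ and $W=(X^-)^\perp$. Then $H_1+W=B$. Let $\pi:V\to V/W$ be the quotient map.

Consider tuples $z=(x,v_2,\ldots,v_r,y_2,\ldots,y_r)$ with $x\in B^{\kappa-2dh}$ and $v_j,y_j\in B^{2h}$. Let $\beta(z)$ be the value of $\beta_{f_1}$ at $z$ modulo $A^+$, and put $C_z=A^++\langle x\rangle$. Call $z$ \emph{generic} if its entries are linearly independent modulo $X^+$ and $C_z+W=B$.

\begin{claim}\label{claim:generic}
If $z$ is generic, then $\E_{g\in G_X}\beta(gz)\leq2\E\beta$.
\end{claim}

\begin{proof}
A tuple has at most $k+m/2$ entries, and the image of $B$ in $V/X^+$ has dimension at least $n-|X|\geq k+3m/4$. Also, the number of entries of $x$ exceeds $\dim B/W$ by at least $k-m/2-|X|\geq m/4$. So a random tuple is generic with probability at least $1-2q^{-m/4}\geq1/2$. Since $\beta\geq0$ and $G_X$ preserves the uniform measure, it remains to show that $\E_g\beta(gz)$ is the same for all generic $z$.

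The value $\beta(z)$ depends only on $C_z$ and on the $v_j,y_j$ modulo $C_z$. So, given generic tuples $z$ and $z'$, we may assume that all their entries outside $x$ and $x'$ lie in $W$. By Lemma~\ref{lem:extend}, the identity of $A^+$ extends to an isomorphism $C_z\to C_{z'}$ compatible with $\pi$. Extend it by the identity on $X^+$ and by $v_j\mapsto v_j'$, $y_j\mapsto y_j'$. By genericity this map is well defined and injective, and it is still compatible with $\pi$. Hence it extends to some $g_0\in G_X$. Then $\beta(gg_0z)=\beta(gz')$ for all $g\in G_X$.
\end{proof}

We now choose a generic tuple adapted to $\bH$. For $j\geq2$, the image of $H_j\cap W$ in $V/(H_1+X^+)$ has dimension at least $m-|X|\geq2dh$. So we can choose $y_j\in(H_j\cap W)^{2h}$ such that all $2dh$ entries are independent modulo $H_1+X^+$. Similarly, choose $v_j\in(H_1\cap W)^{2h}$ with all entries independent modulo $A^+$. Complete the latter by $x$ to a basis of $H_1$ modulo $A^+$. Since $H_1\cap X^+=A^+$ and $H_1+W=B$, the resulting tuple $z$ is generic.

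Fix a complement in $V$ of the span of $X^+$ and the entries of $z$. For a $2h\times2h$ matrix $T$, let $u_j(T)$ be the linear map that sends $v_j$ to $v_j+y_jT$ and fixes $X^+$, the complement, and all other entries of $z$. These maps commute, because they all fix every $y_i$. They lie in $G_X$, because the entries of $y_j$ lie in $W$. Most importantly, $u_j(T)H_j=H_j$, because the image of $u_j(T)-1$ lies in $H_j$.

In the definition of $\Lambda$, replace $g$ by $g\,u_2(T_2)\cdots u_r(T_r)$ and average over $T_2,\ldots,T_r$. For $j\geq2$, the $j$th factor does not depend on $T_j$. The first factor is
\[
f_1(gx,\,gv_2+(gy_2)T_2,\ldots,gv_r+(gy_r)T_r).
\]

(a) For fixed $g$, we remove the factors $j=2,\ldots,r$ by $d$ applications of the Cauchy--Schwarz inequality, duplicating $T_j$ to remove the $j$th. This is the usual box norm inequality, see \cite{Gowers}. With Jensen's inequality it gives $|\Lambda|^{2^d}\leq\E_g\beta(gz)$. By Claim~\ref{claim:generic} and Lemmas~\ref{lem:basic} and \ref{lem:box},
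\[
|\Lambda|^{2^d}\leq2\square(f_1;h,\ldots,h)+8dq^{-h^2}=O\bigl((\theta^2)^{2^{1-d}}\bigr).
\]
Since $2^{2-2d}\geq\gamma$, this proves (a).

(b) Let $\Theta=\theta^{-\gamma/(2r)}$. Let $f_i'$ equal $f_i$ where $|f_i|\leq\Theta$, and $0$ elsewhere. Then $f_i'$ is invariant, and $\|f_i-f_i'\|_r\leq\Theta^{1-p/r}\leq\theta$. By H\"older's inequality and \eqref{eq:dominate}, replacing all $f_i$ by $f_i'$ changes $\Lambda$ by at most $4r\theta$. Also $\|f_1'\|_*\leq\theta+\|f_1-f_1'\|_2\leq2\theta$. Applying (a) to the functions $f_i'/(2\Theta)$ gives $|\Lambda(f_1',\ldots,f_r')|=O(\Theta^r\theta^\gamma)=O(\theta^{\gamma/2})$.

(c) Carry out the construction for the pair $(H_1,H_j)$, with $d=1$ and $h=w$. One application of the Cauchy--Schwarz inequality bounds the left side by $\E_gf_j(gH_j)^2\cdot\E_g\beta(gz)$. Now use \eqref{eq:dominate}, Claim~\ref{claim:generic}, and Lemma~\ref{lem:basic}(b) and (c).
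\end{proof}

\subsection{Copies in global families}

\begin{proposition}\label{prop:count}
There are constants $\eta,\delta_1>0$ with the following property. For each $i$, let $\GG_i$ have density $\alpha_i\geq q^{-\delta_1m^2}$ in $[A_i]$. Suppose that its density in $[A']$ is at most $q^{\eta m(|A'|-|A_i|)}\alpha_i$ for every kernel $A'\geq A_i$. Then some $g\in G_X$ satisfies $gH_i\in\GG_i$ for all $i$.
\end{proposition}

\begin{proof}
Fix $\eta>0$ such that $6r\eta m\leq\gamma w/4$ for large $m$. Put $\delta_1=\eta^2/(900p)$ and $L=\lfloor\eta m/(900p)\rfloor$. Then $1\leq L\leq w$. Let $\phi_i$ be the lift of $\GG_i$, and let $f_i=\phi_i/\E\phi_i$. We must show that $\Lambda(f_1,\ldots,f_r)>0$.

\begin{claim}\label{claim:level}
For $1\leq j<L$ we have $\|f_i^{=j}\|_p\leq q^{5\eta mj}$.
\end{claim}

\begin{proof}
Let $R$ be a restriction of order at most $2j$, given by $U$ and $E'$. If $R$ contains no injective map, then $\phi_i$ vanishes on it. Otherwise let $S\in R$ be injective, and consider the frame $Z=(SU,E'^\perp)$ in $E_i$, of size at most $2j$. The images of all injective maps in $R$ have the same trace on $Z$, and $R$ is preserved by the pointwise stabilizer of $Z$ in $\GL(E_i)$. Apply Lemma~\ref{lem:class} in $E_i$. It shows that the image of a random injective map in $R$ is uniform on at least half of a cell $[A']$ with $|A'|-|A_i|\leq2j$. So the mean of $\phi_i$ on $R$ is at most $2q^{2\eta mj}\alpha_i$.

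Choose a power $\ell$ of $2$ with $\eta m/(900j)\leq\ell\leq\eta m/(450j)$. Then $\ell\geq p$ and $\alpha_i^{-1/\ell}\leq q^{\eta mj}$. By Lemma~\ref{lem:moment},
\[
\|f_i^{=j}\|_p\leq\frac2{\alpha_i}\,q^{\eta mj}\bigl(2q^{2\eta mj}\alpha_i\bigr)^{1-1/\ell}\leq4q^{4\eta mj}\leq q^{5\eta mj}.\qedhere
\]
\end{proof}

Write $f_i=\sum_{j=0}^Lf_{i,j}$, where $f_{i,j}=f_i^{=j}$ for $j<L$, and $f_{i,L}$ collects all the remaining ranks. Thus $f_{i,0}=1$. We have $|f_i|\leq2q^{\delta_1m^2}\leq2q^{2\eta mL}$. So Claim~\ref{claim:level} and the triangle inequality give, for all $0\leq j\leq L$,
\[
\|f_{i,j}\|_p\leq q^{5\eta mj},\qquad\|f_{i,j}\|_*\leq q^{-wj/2}q^{5\eta mj}.
\]
Expand $\Lambda(f_1,\ldots,f_r)$ accordingly. The term with all indices zero equals $1$. For a term whose largest index is $j\geq1$, we normalize the functions and apply Proposition~\ref{prop:mix}(b) with $\theta=q^{-wj/2}$. The term is
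\[
O\bigl(q^{5r\eta mj-\gamma wj/4}\bigr)=O\bigl(q^{-r\eta mj}\bigr).
\]
There are at most $(j+1)^r$ such terms. Hence $\Lambda(f_1,\ldots,f_r)=1+O(q^{-\eta m})>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:embed}}\label{sec:embed}
Put $K_0=3r+r/\eta$ and $\delta_0=\min\{\delta_1,1/(8K_0)\}$. We pass to global subfamilies by the maximal choice familiar from \cite{EvKL,KZ}.

\begin{proof}
By \eqref{eq:cell}, $|A_i|\leq3\lambda$ for all $i$. Replacing $Y$ by $\sum_iA_i$ preserves the traces and can only enlarge $[A_1]_Y$. So we may assume that $|Y|\leq3r\lambda$.

We construct frames $Y=X_0\leq X_1\leq\cdots\leq X_r$ with $|X_i|\leq3r\lambda+i\lambda/\eta$. Given $X_{i-1}$, let $\FF_i'=\FF_i\cap[A_i]_{X_{i-1}}$. By hypothesis, $\mu(\FF_i')\geq q^{-\lambda m}$. For $i=1$ this is exactly the weaker assumption. Choose a kernel $A_i'\geq A_i$ that maximizes
\[
q^{-\eta m|A_i'|}\,\frac{|\FF_i'\cap[A_i']|}{|[A_i']|},
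\]
and put $\GG_i=\FF_i'\cap[A_i']$ and $X_i=X_{i-1}+A_i'$. Comparison with $A_i$ shows that $|A_i'|-|A_i|\leq\lambda/\eta$, and that $\GG_i$ has density at least $q^{-\lambda m}$ in $[A_i']$. By maximality, $\GG_i$ satisfies the hypothesis of Proposition~\ref{prop:count} in the cell $[A_i']$.

Since $\GG_i$ is non-empty, $A_i'\cap X_{i-1}=A_i$. Hence $A_i'\cap Y=A_i$ and $(A_i'+Y)\cap X_{i-1}=Y$. So the $A_i'$ are independent modulo $Y$. As $|X_r|\leq K_0\lambda\leq m/4$, Lemma~\ref{lem:place} gives a copy of $\bH$ with traces $A_i'$ on $X_r$. Proposition~\ref{prop:count}, applied to this copy, finds a copy in $\GG_1\times\cdots\times\GG_r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:kernel}}
\begin{proof}
Let $s=K_0\lambda$ and $R=4q^s\leq q^{m/4}$. Choose a maximal kernel $A$ with
\[
\mu(\FF\cap[A])\geq R^{-|A|}\mu(\FF).
\]
The zero kernel satisfies this inequality, so $A$ exists. By \eqref{eq:cell} we have $q^{-\tau-m|A|/4}\leq4q^{-m|A|/2}$, whence $|A|\leq5\tau/m\leq\lambda$. Using \eqref{eq:cell} again,
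\[
\mu(\FF)\leq4R^{|A|}q^{-e(A)+|A|^2}\leq q^{-e(A)+O(\lambda\tau/m)}.
\]

Let $X\geq A$ with $|X|\leq s$. Each member of $[A]\setminus[A]_X$ lies in $[A']$ for a kernel $A\leq A'\leq X$ with $|A'|=|A|+1$. There are at most $2q^s=R/2$ such kernels. By maximality, each of them satisfies $\mu(\FF\cap[A'])<R^{-|A|-1}\mu(\FF)$. Therefore
\[
\mu(\FF\cap[A]_X)\geq\tfrac12R^{-|A|}\mu(\FF)\geq\tfrac12q^{-9\tau/4}\geq q^{-\lambda m}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exchange}}
\begin{proof}
Let $X=(0,W^\perp)$ and $\MM_j=\qbinom Wk\setminus\FF_j$. We have $c+1=|X|\leq K_0\lambda\leq m/4$. So there are at most $q^{(c+1)^2}\leq q^{\sigma_c}$ classes with respect to $X$. One of them is $\qbinom Wk$. Fix any other class $[A]_X$, and let $\EE=\FF_1\cap[A]_X$. Since $\sigma_c\geq m$, it is enough to show that
\begin{equation}\label{eq:goal}
\mu(\EE)=O(q^{-3\sigma_c})\max_{j\geq2}\mu(\MM_j).
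\end{equation}

\begin{claim}
Some copy of $\bH$ has its first member in $[A]_X$ and all other members in $\qbinom Wk$.
\end{claim}

\begin{proof}
Take $F\in[A]_X$, and let $u=\dim F/(F\cap W)$. Then $1\leq u\leq c+1$. Let $S=H_2+\cdots+H_r$. The image of $H_1$ in $V/S$ has codimension $c$ and dimension at least $c+1$. Hence there is a subspace $W'\geq S$ of codimension $c+1$ with $\dim H_1/(H_1\cap W')=u$. Some element of $\GL(V)$ maps the pair $(H_1,W')$ to $(F,W)$.
\end{proof}

Replace $\bH$ by this copy. Proposition~\ref{prop:embed} shows that $\mu(\EE)<q^{-\lambda m}$. Let $f_1$ be the lift of $\EE$, and let $f_j$ be the lift of $\MM_j$ for $j\geq2$. Write $\alpha_i=\E f_i$. All the cells involved contain $\qbinom Wk$, so they have measure at least $q^{-\sigma_c}/4$. Thus
\[
\tfrac12\mu(\EE)\leq\alpha_1\leq4q^{\sigma_c-\lambda m},\qquad\alpha_j\leq4q^{\sigma_c}\mu(\MM_j)\quad(j\geq2).
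\]

Let $L=\lceil4\sigma_c/w\rceil=O(\sigma_c/m)$. There are at most $q^{2nL}$ characters of rank less than $L$, and each Fourier coefficient of $f_1$ has modulus at most $\alpha_1$. If $K_2$ is large, then $\lambda m\geq2nL+5\sigma_c+2$, and so
\[
\|f_1\|_*^2\leq q^{2nL}\alpha_1^2+q^{-wL}\alpha_1\leq2q^{-4\sigma_c}\alpha_1 .
\]
The bounds on $\lambda$ also give $\sigma_c\leq m^2/K_2$, so $w^2\geq4\sigma_c$ if $K_2$ is large.

If $g\in G_X$ and $gH_1\in\EE$, then $gH_j\in\MM_j$ for some $j\geq2$, because the families are cross $\bH$-free. By Proposition~\ref{prop:mix}(c),
\[
\alpha_1\leq\P_g[gH_1\in\EE]\leq\sum_{j\geq2}\E_gf_1(gH_1)f_j(gH_j)=O(q^{-2\sigma_c})\Bigl(\alpha_1\max_{j\geq2}\alpha_j\Bigr)^{1/2}.
\]
Hence $\alpha_1=O(q^{-4\sigma_c})\max_{j\geq2}\alpha_j$, which gives \eqref{eq:goal}.
\end{proof}

\section*{Appendix}
This appendix proves Lemma~\ref{lem:moment}. Following \cite{EvKL}, a function $f$ on a space of linear maps is \emph{$(j,\varepsilon)$-global} if $|f|^2$ has mean at most $\varepsilon$ on every restriction of order $j$.

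\begin{theorem}[{\cite[Theorems 1.13 and 1.14]{EvKL}}]\label{thm:EvKL}
Let $f$ be $(j,\varepsilon)$-global, and let $\ell\geq4$ be a power of $2$.
\begin{enumerate}
\item[\rm(a)] If $f$ involves only characters of rank at most $j$, then $\|f\|_\ell^\ell\leq q^{200j^2\ell^2}\|f\|_2^2\,\varepsilon^{\ell/2-1}$.
\item[\rm(b)] If $f$ takes values in $\{0,1\}$, then $\|f^{=j}\|_2^2\leq q^{460j^2\ell}\,\E[f]\,\varepsilon^{1-2/\ell}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Fix a restriction $R$ of order $j$, and identify it with a smaller space of linear maps. Let $\Pi f$ be the part of $f|_R$ of rank at most $j$. A character of rank $i$ restricts to a multiple of a character of rank between $i-j$ and $i$. Hence $\Pi\phi^{=j}=\phi^{=j}|_R$, and $\Pi\phi^{=i}=0$ for $i>2j$.

If $\psi$ is any translate of $\phi$, then $\psi|_R$ is $(i,\varepsilon)$-global for every $i\leq j$. By Theorem~\ref{thm:EvKL}(b),
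\begin{equation}\label{eq:translate}
\|\Pi\psi\|_2\leq\sqrt{j+1}\;q^{230j^2\ell}\varepsilon^{1-1/\ell}.
\end{equation}

Define $Nf(S)=\E f(S+v\otimes\zeta)$, where $v\in E$ and $\zeta\in(\F_q^\kappa)^*$ are independent and uniform. This operator multiplies each character of rank $i$ by $q^{-i}$. Let
\[
Q(x)=\prod_{0\leq i\leq2j,\ i\neq j}\frac{x-q^{-i}}{q^{-j}-q^{-i}} .
\]
Then $\phi^{=j}|_R=\Pi Q(N)\phi$. The absolute values of the coefficients of $Q$ have sum at most $(4q^j)^{2j}\leq q^{6j^2}$, and each $N^i\phi$ is an average of translates of $\phi$. So \eqref{eq:translate} gives
\[
\bigl\|\phi^{=j}|_R\bigr\|_2\leq\rho:=q^{250j^2\ell}\varepsilon^{1-1/\ell}.
\]
Thus $\phi^{=j}$ is $(j,\rho^2)$-global, and $\|\phi^{=j}\|_2\leq\rho$ by averaging over the translates of $R$. Theorem~\ref{thm:EvKL}(a) now yields $\|\phi^{=j}\|_\ell\leq q^{200j^2\ell}\rho$.
\end{proof}

\end{document}
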